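\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
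\newcommand{\sA}{\mathsf{A}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\dAB}{d_A^{\mathrm{Bott}}}
\newcommand{\wW}{\widetilde{W}}
\newcommand{\wT}{\widetilde{T}}

\begin{document}

\title[Derived Poisson algebras of Lie pairs]{Derived Poisson algebras of Lie pairs:\\ singular pairs and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandiera, Chen, Stiénon and Xu attached a degree $(+1)$ derived Poisson algebra to every Lie pair and showed that it does not depend on the choice of a splitting. We remove the regularity hypotheses from their existence theorem. Every morphism of Lie--Rinehart algebras over a commutative algebra in characteristic zero, and in particular every singular foliation, determines a derived Poisson algebra of each degree, whose cohomology is a canonical shifted Poisson algebra. No injectivity, projectivity or finiteness is assumed.

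We also strengthen their uniqueness statement to a classification. For Lie pairs of corank $s$ over manifolds of positive dimension, there are exactly $s+1$ natural degree $(+1)$ derived Poisson structures up to isomorphism, and only theirs induces a nonzero bracket on cohomology. Finally, their algebra determines the Lie pair, and it is isomorphic to a differential Gerstenhaber algebra if and only if the pair comes from a matched pair.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Lie pair} $(L,A)$ consists of a Lie algebroid $L$ over a manifold $M$ and a Lie subalgebroid $A$ with the same base. Regular foliations, complex manifolds and Lie subalgebras provide the basic examples. The quotient $B=L/A$ carries the Bott $A$-connection, and the Chevalley--Eilenberg complex
\[ P(L,A)=\bigoplus_{i,j}\Gamma(\Lambda^iA^\vee\otimes\Lambda^jB), \]
with the summand $(i,j)$ in degree $i-j$ and with differential $\dAB$, is a model for the polyvector fields transverse to $A$.

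Bandiera, Chen, Stiénon and Xu \cite[Theorem~1.1]{BCSX} proved that each splitting $L\cong A\oplus B$ turns $P(L,A)$ into a degree $(+1)$ derived Poisson algebra. This means that $\dAB$ is the unary bracket of a shifted $L_\infty$ structure whose brackets are multiderivations of the wedge product. They also proved that two splittings give structures related by an isomorphism whose first Taylor coefficient is the identity. We call this structure the \emph{standard} one.

Their theorem leaves two questions open. First, it requires $A$ and $B$ to be vector bundles, which excludes singular foliations. The requirement cannot simply be dropped: for the foliation of the line generated by $x^2\partial_x$, no biderivation of the analogous algebra induces the expected bracket on cohomology (Section~\ref{ex:sing}). Second, the uniqueness statement compares only the structures produced by their construction. Other structures exist, for instance the one whose brackets of arity $\geq2$ all vanish, and one would like to know what singles out the standard one.

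To answer the first question, we replace modules by resolutions. Let $R$ be a commutative algebra over a field $\KK$ of characteristic zero, and let $\phi:\cA\to\cL$ be a morphism of Lie--Rinehart algebras over $R$. A \emph{resolution} $\sR$ of $\phi$ consists of projective resolutions $\sA\to\cA$ and $\sL\to\cL$ of the underlying modules, with $\sA$ a subcomplex of $\sL$, such that the inclusion lifts $\phi$ and $\sB=\sL/\sA$ is projective in each degree. Resolutions always exist. For $k\in\ZZ$, set
\[ P_k(\sR)=\bigoplus_{w\geq0}\Hom_R\big(S_R(\sA[1]),S^w_R(\sB[k])\big). \]
This is a graded commutative algebra under the wedge product. We call $w$ the \emph{weight}, and we filter the algebra by the number of arguments. Our main result is the following.

\begin{theorem}\label{thm:A}
Let $\phi:\cA\to\cL$ be any morphism of Lie--Rinehart algebras over $R$, let $\sR$ be any resolution of $\phi$, and let $k\in\ZZ$.
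\begin{enumerate}
\item The algebra $P_k(\sR)$ admits a degree $k$ derived Poisson structure. Its $l$-th bracket has weight $1-l$, and its unary bracket induces on the associated graded the differential coming from $\sA$ and $\sB$. If $\sL$ lies in degrees $\geq-n$, then the brackets of arity $>n+3$ vanish.
\item The structure is independent of the choices made in its construction, up to an isomorphism whose first Taylor coefficient is the identity on the associated graded. If $\phi$ is injective, then $\sA$ and $\sB$ may be arbitrary projective resolutions of $\cA$ and $\cL/\cA$, and the isomorphism class depends only on these two.
\item Different resolutions give quasi-isomorphic derived Poisson algebras. Their cohomologies are canonically isomorphic as degree $k$ Poisson algebras.
\item If $\phi$ is injective and $\cA$ and $\cL/\cA$ are projective, one may take $\sA=\cA$ and $\sL=\cL$. The unary bracket is then the Chevalley--Eilenberg differential, and the first Taylor coefficient in \textup{(2)} is the identity. For a Lie pair and $k=1$, one obtains the standard structure.
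\end{enumerate}
\end{theorem}

In particular, every singular foliation has a canonical Gerstenhaber algebra of transverse polyvector fields.

To answer the second question, we classify all structures that are \emph{natural}. By this we mean that they have unary bracket $\dAB$ and are given by a universal local formula in the Lie pair, a splitting, and a torsion-free connection on $B$ (Definition~\ref{def:natural}). These are the data used in \cite{BCSX,BSX}. A degree $(+1)$ derived Poisson structure on $P(L,A)$ is encoded by a Hamiltonian. That of the standard structure is $H_1+H_2+H_3$, where $H_l$ encodes the $l$-th bracket. Let $v$ be the Hamiltonian of the grading by weight, as in \eqref{eq:uv}.

\begin{theorem}\label{thm:B}
Fix $m=\dim M\geq1$, $r=\rk A$ and $s=\rk B$. Every natural degree $(+1)$ derived Poisson structure on $P(L,A)$ is naturally isomorphic, with first Taylor coefficient the identity, to exactly one of
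\begin{equation}\label{eq:list}
H_1,\qquad\qquad H_1+t\,v^nH_2+t^2v^{2n}H_3\quad(t\in\KK^\times,\ 0\leq n<s).
\end{equation}
In particular, up to such isomorphisms, the standard structure is the only natural one that induces the Gerstenhaber bracket of \cite{BCSX} on cohomology. Up to arbitrary natural isomorphisms, there are exactly $s+1$ natural structures.
\end{theorem}

For an individual Lie pair, we show that the standard structure loses no information, and we decide when its ternary bracket can be removed.

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item Two Lie pairs are isomorphic if and only if their standard derived Poisson algebras are isomorphic.
\item The standard derived Poisson algebra of $(L,A)$ is isomorphic to one with no brackets of arity $\geq3$ if and only if $A$ has a complementary Lie subalgebroid in $L$.
\end{enumerate}
\end{theorem}

The ``if'' direction of (2) is in \cite{BCSX}; see also \cite[Theorem~B]{BSX}. The converse is the new statement.

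Let us outline the proofs. For Theorem~\ref{thm:A}, we construct a Poisson algebra of Hamiltonians on a graded module of arbitrary rank. We then build a square-zero Hamiltonian on $\sL[1]$ tangent to $\sA[1]$, and take its derived brackets. For Theorem~\ref{thm:B}, invariance reduces a natural Hamiltonian to three polynomials in two variables, and the equation $\{H,H\}=0$ becomes a system that we solve. Theorem~\ref{thm:C} follows by tracking the terms of lowest weight. Section~\ref{sec:ham} contains the algebraic preliminaries, Section~\ref{sec:exist} proves Theorem~\ref{thm:A}, and Section~\ref{sec:rigid} proves the other two theorems and gives examples.

Several ingredients come from earlier work. The brackets for regular pairs go back to Huebschmann \cite{Hue} and Vitagliano \cite{Vit}. Stiénon, Vitagliano and Xu \cite{SVX} attached a dg Lie algebroid to any morphism of Lie algebroids over a fixed base, which covers non-injective maps between vector bundles. Campos \cite{Campos} proved the homotopy invariance of shifted cotangent bundles of complexes of finite rank in each degree. The existence and uniqueness of an $L_\infty$ algebroid structure on a resolution is due to Laurent-Gengoux, Lavau and Strobl \cite{LGLS} for singular foliations with a geometric resolution, and to Laurent-Gengoux and Louis \cite{LGL} for Lie--Rinehart algebras; see also \cite{Nui,Pis}. Proposition~\ref{prop:charge} is a relative version of their result, and its proof is the perturbation argument of BRST theory \cite{Sta,ML}. We use derived brackets as in \cite{Vor1,Vor2,CF,CS,Roy}. The first step in the proof of Theorem~\ref{thm:B} follows the method of natural operators \cite{KMS}, which is also used to characterize the classical Schouten bracket \cite{CapS}.

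We do not treat morphisms that change the base ring. Theorems~\ref{thm:B} and~\ref{thm:C} concern regular pairs and the degree $(+1)$ grading only. For the degree $(-1)$ grading there are additional isomorphisms, and removing the ternary bracket is related to the Dirac complement problem studied in \cite{ARZ}. Theorem~\ref{thm:B} is false for $m=0$ (Remark~\ref{rem:point}).

\subsection*{Notations}
When manifolds are involved, $\KK$ is $\RR$ or $\mathbb C$ and $R=C^\infty(M,\KK)$. Shifts follow the rule $(V[k])^n=V^{n+k}$. The symbols $\otimes$, $S$ and $\Hom$ without subscript are taken over $\KK$, and $\Hom$ is the graded Hom. Resolutions lie in degrees $\leq0$. The symbol $\pm$ denotes a Koszul sign, or a sign that plays no role. Anchors are denoted by $\rho$.

We use two standard facts about a bounded above complex $C$ of projective $R$-modules. The functor $\Hom_R(C,-)$ is exact and preserves quasi-isomorphisms. A quasi-isomorphism between two such complexes is a homotopy equivalence, and so induces homotopy equivalences on symmetric powers.

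\section{Derived Poisson algebras and Hamiltonians}\label{sec:ham}

\subsection{Derived Poisson algebras}

We follow \cite[Section~2]{BCSX}. A \emph{degree $k$ derived Poisson algebra} is a graded commutative algebra $P$ with a square-zero degree $1$ coderivation of the reduced symmetric coalgebra $\overline S(P[1-k])$ whose Taylor coefficients $q_l$ are multiderivations. We call the $q_l$ the brackets. The cohomology of $q_1$ is then a degree $k$ Poisson algebra.

A \emph{morphism} is an $L_\infty$ morphism $(\varphi_l)_{l\geq1}$ such that
\begin{equation}\label{eq:morph}
\varphi_{l+1}(F_1,\dots,F_l,FF')=\sum_{J\sqcup J'=\{1,\dots,l\}}\pm\,\varphi_{|J|+1}(F_J,F)\,\varphi_{|J'|+1}(F_{J'},F').
\end{equation}
It is an isomorphism, or a quasi-isomorphism, when $\varphi_1$ is one. We use two results of \cite[Section~2.2]{BCSX}. Morphisms can be composed. If $U$ is a degree $0$ coderivation whose Taylor coefficients are multiderivations, then the formal flow $e^{tU}$ satisfies \eqref{eq:morph}.

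\begin{proposition}[Voronov \cite{Vor1,Vor2}]\label{prop:voronov}
Let $W=P\oplus\cI$ be a degree $k-1$ Poisson algebra, where $P$ is a subalgebra with $\{P,P\}=0$ and $\cI$ is an associative ideal with $\{\cI,\cI\}\subset\cI$. Let $\Pi:W\to P$ be the projection. For $Y\in\cI$, the maps
\[ q^Y_l(F_1,\dots,F_l)=\Pi\{\cdots\{\{Y,F_1\},F_2\},\dots,F_l\} \]
are multiderivations of $P$. If $Q^Y$ is the coderivation of $\overline S(P[1-k])$ with Taylor coefficients $q_l^Y$, then $Y\mapsto Q^Y$ is a morphism of graded Lie algebras on $\cI[1-k]$.
\end{proposition}

\begin{proof}
The first claim holds because $\Pi$ is an algebra morphism. For the second, let $\mathcal U$ be the enveloping algebra of $W[1-k]$. By the Poincaré--Birkhoff--Witt theorem, $\mathcal U/\mathcal U\cI\cong S(P[1-k])$. Under this identification, $Q^Y$ is left multiplication by $Y$.
\end{proof}

\subsection{Hamiltonians on a graded module}

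Let $\cM$ be a Lie--Rinehart algebra over $R$ and let $X$ be a graded $R$-module. We need an algebra of functions on the shifted cotangent bundle of $X$, with $\cM$ in the role of the tangent bundle of the base. Since $X$ may have infinite rank, we first forget its $R$-module structure and then restore it by Poisson reduction.

The Schouten bracket makes $G=S_R(\cM[k-1])$ a degree $k-1$ Poisson algebra. Put
\[ \wT=S(X[k-1])\otimes G,\qquad T=S_R\big((X\oplus\cM)[k-1]\big). \]
Both algebras are graded by \emph{weight}, the polynomial degree in $X$ and $\cM$. We write $\pi_x$ for the element of $X[k-1]$ corresponding to $x\in X$. Consider the convolution algebra
\[ \wW=\bigoplus_{w\geq0}\Hom\big(S(X),\wT^{(w)}\big). \]
We give its homogeneous components the topology of pointwise convergence, with $\wT$ discrete.

Choose a homogeneous $\KK$-basis $(e_i)$ of $X$, with dual coordinates $\xi^i$, and put $\pi_i=\pi_{e_i}$. Elements of $\wW$ are formal series in the $\xi^i$ with coefficients in $G[\pi_i]$. The polynomials are dense. They form a degree $k-1$ Poisson algebra, namely the tensor product of $G$ and $\KK[\xi^i,\pi_i]$ with $\{\pi_i,\xi^j\}=\delta_i^j$.

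The coefficient of a monomial $\xi^I$ in $\{F,F'\}$ depends on finitely many coefficients of $F$ and $F'$. These are the coefficients at the divisors $\xi^J$ of $\xi^I$, and the coefficients at those $\xi^J\xi^i$ for which $\pi_i$ occurs in one of the former. Hence the bracket extends continuously to a Poisson bracket on $\wW$. Without reference to a basis, it is a sum
\begin{equation}\label{eq:bracket}
\{F,F'\}=\{F,F'\}_G\pm F\triangleright F'\pm F'\triangleright F .
\end{equation}
The first term is the convolution with respect to the bracket of $G$. The term $F\triangleright F'$ removes one factor $\pi_x$ from a value of $F$ and inserts $x$ as an argument of $F'$. We write $\iota_x=\{\pi_x,-\}$ for the insertion of $x$.

\begin{proposition}\label{prop:W}
Let $W(X,\cM)$ be the space of those $F\in\bigoplus_w\Hom(S(X),T^{(w)})$ that satisfy
\begin{equation}\label{eq:twisted}
\iota_{rx}F=r\,\iota_xF+\pi_x\{r,F\}\qquad(r\in R,\ x\in X).
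\end{equation}
Then $W(X,\cM)$ is a degree $k-1$ Poisson algebra. Its product and bracket are computed on arbitrary lifts to $\wW$.
\end{proposition}

\begin{proof}
The kernel of $\wT\to T$ is generated by the elements $\kappa=\pi_{rx}-r\pi_x$, and these Poisson commute. Let $J\subset\wW$ consist of the maps with values in this kernel. It is the closed ideal generated by the $\kappa$, and $\wW/J=\bigoplus_w\Hom(S(X),T^{(w)})$.

Let $N$ be the subalgebra of those $F$ with $\{\kappa,F\}\in J$ for all $\kappa$. The Leibniz rule and continuity give $J\subset N$ and $\{J,N\}\subset J$. The Jacobi identity then gives $\{N,N\}\subset N$. So $N/J$ is a Poisson algebra, and the condition defining it is \eqref{eq:twisted}.
\end{proof}

Let $\cF^n$ denote the maps that vanish on $S^{<n}(X)$. This filtration is complete in each degree and weight, and $\{\cF^m,\cF^n\}\subset\cF^{m+n-1}$. The elements of weight one in $\cF^1$ form a graded Lie algebra
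\[ \fd(X,\cM)=\cF^1W(X,\cM)^{(1)}[1-k]. \]
Its elements are the pairs $(Y,y)$ of maps $Y:\overline S(X)\to X$ and $y:\overline S(X)\to\cM$ such that $y$ is $R$-multilinear and
\[ Y(rx,\dots)=rY(x,\dots)\pm\rho(y(\dots))(r)\,x. \]

Suppose that $X$ is projective. Then $X$ has a degree-preserving connection $\nabla$, since it is a summand of a free module. Put
\[ \nabla_y(x_0,\dots,x_n)=\sum_i\pm\nabla_{\rho(y(x_0,\dots,\widehat{x_i},\dots,x_n))}x_i, \]
with the signs that make $(\nabla_y,y)$ an element of $\fd(X,\cM)$. Then $(Y,y)\mapsto(Y-\nabla_y,y)$ is an isomorphism of filtered spaces
\begin{equation}\label{eq:conn}
\fd(X,\cM)\cong\prod_{n\geq1}\Hom_R(S_R^nX,X\oplus\cM),
\end{equation}
where the product is taken degree by degree. The induced isomorphism on the associated graded does not depend on $\nabla$.

\subsection{Related Hamiltonians}

Let $f:X'\to X$ be $R$-linear of degree $0$, and let $g:\cM'\to\cM$ be a morphism of Lie--Rinehart algebras. They induce algebra morphisms $T'\to T$ and $\wT'\to\wT$, both denoted by $(f,g)_*$. We call two Hamiltonians $F'$ and $F$ \emph{related} if $(f,g)_*\circ F'=F\circ S(f)$.

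\begin{lemma}\label{lem:related}
Brackets of related pairs in $W(X',\cM')\times W(X,\cM)$ are related in each of the following cases:
\begin{enumerate}
\item the Hamiltonians have weight one;
\item $f$ is surjective and $g=\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each term of \eqref{eq:bracket} is natural, so brackets of related pairs in $\wW'\times\wW$ are related. It therefore suffices to find related lifts.

In case (1), use the lift given by $\pi_x\mapsto\pi_x\otimes1$. In case (2), the map $\wT'\to\wT$ is surjective and every generator $\pi_{rx}-r\pi_x$ lifts to one of the same form. Hence $\wT'\to T'\times_T\wT$ is surjective. Choose any lift $\widetilde F$ of $F$, and lift the pair $(F',\widetilde F\circ S(f))$ along this surjection.
\end{proof}

\section{The derived Poisson algebra arising from a morphism}\label{sec:exist}

\subsection{Resolutions and charges}

A \emph{model} of $\phi$ is a chain map $\sA\to\sL$ of complexes of $R$-modules in degrees $\leq0$, with surjective quasi-isomorphisms $\sA\to\cA$ and $\sL\to\cL$ under which it lifts $\phi$. Thus a resolution is a model in which $\sA\to\sL$ is injective and $\sA$ and $\sB$ are projective in each degree. A \emph{cover} is a morphism of models, compatible with the augmentations, that is surjective on both components. Its components are quasi-isomorphisms.

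Every model is covered by a resolution. Indeed, choose a surjective quasi-isomorphism $\sA'\to\sA$ from a complex of projectives. Then factor $\sA'\to\sL$ as an injection with projective cokernel followed by a surjective quasi-isomorphism. In particular, $\phi$ has resolutions. The fibre product of two covers with the same target is again a model, and its projections are covers.

Fix a resolution $\sR$. By Lemma~\ref{lem:related}(1), the pairs in $\fd(\sA[1],\cA)\times\fd(\sL[1],\cL)$ that are related by the inclusion and by $\phi$ form a filtered graded Lie algebra $\fd(\sR)$. The differentials and augmentations of $\sA$ and $\sL$ define an element $\delta\in\gr^1\fd(\sR)$ of degree $1$ with $[\delta,\delta]=0$.

\begin{definition}
A \emph{charge} on $\sR$ is an element $\Theta\in\fd(\sR)$ of degree $1$ whose class in $\gr^1$ is $\delta$ and which satisfies $[\Theta,\Theta]=0$.
\end{definition}

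Given a cover of resolutions $\sR'\to\sR$, let $\fd(\sR',\sR)\subset\fd(\sR')\times\fd(\sR)$ be the Lie algebra of related pairs. A charge in it is a pair of related charges.

\begin{proposition}\label{prop:charge}
Let $\fd$ be $\fd(\sR)$ or $\fd(\sR',\sR)$.
\begin{enumerate}
\item Charges exist in $\fd$. Any two are conjugate by $e^{\ad\gamma}$ for some $\gamma\in\cF^2\fd$ of degree $0$.
\item If such an $e^{\ad\gamma}$ fixes a charge $\Theta$, then $\gamma=[\Theta,\chi]$ for some $\chi\in\cF^2\fd$.
\item Every charge on $\sR$ is related to a charge on $\sR'$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a chain map $C_1\to C_2$, let $K^n_\sR(C_1\to C_2)$ be the complex of compatible pairs of $R$-linear maps $S_R^n(\sA[1])\to C_1$ and $S_R^n(\sL[1])\to C_2$. It is an extension of $\Hom_R(S_R^n(\sA[1]),C_1)$ by $\Hom_R\big(S_R^n(\sL[1])/S_R^n(\sA[1]),C_2\big)$. Both sources are bounded above complexes of projectives. So $K^n_\sR$ is an exact functor, and its value is acyclic when $C_1$ and $C_2$ are.

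Let $C_\sA=\sA[1]\oplus\cA$ and $C_\sL=\sL[1]\oplus\cL$ be the cones of the augmentations, which are acyclic. Apply \eqref{eq:conn} with a connection on $\sL$ that preserves $\sA$. This gives
\[ \gr^n\fd(\sR)=K^n_\sR(C_\sA\to C_\sL). \]
In \eqref{eq:bracket}, the first term does not contribute to $[\delta,-]$ on the associated graded, and the other two are composition with the differentials of the source and of the cone. Hence $[\delta,-]$ is the differential of $K^n_\sR$ up to sign, and $\gr^n\fd(\sR)$ is acyclic.

Now consider a cover. As a graded module, $\sL'$ is the direct sum of $\sA$, $\sB$, $\ker(\sA'\to\sA)$ and $\ker(\sB'\to\sB)$, compatibly with $\sA'\subset\sL'$ and with the cover. All four summands are projective. Applying \eqref{eq:conn} with direct sum connections identifies $\gr^n\fd(\sR',\sR)$ with the fibre product of
\[ K^n_{\sR'}(C_{\sA'}\to C_{\sL'})\longrightarrow K^n_{\sR'}(C_\sA\to C_\sL)\longleftarrow K^n_\sR(C_\sA\to C_\sL). \]
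The three complexes are acyclic and the left arrow is surjective. So the fibre product is acyclic, and $\fd(\sR',\sR)\to\fd(\sR)$ is surjective on each $\cF^n$.

Claims (1) and (2) now follow from Lemma~\ref{lem:MC}. For (3), take any pair of related charges. Conjugate its second member to the given charge by some $e^{\ad\gamma}$, and lift $\gamma$ to $\cF^2\fd(\sR',\sR)$.
\end{proof}

\subsection{Derived brackets}

Write $P=P_k(\sR)$ and $W=W(\sL[1],\cL)$. Define an algebra morphism $\Pi:W\to P$ by restricting the arguments to $\sA[1]$ and projecting the values to $S_R(\sB[k])$. The result is $R$-multilinear, because the last term of \eqref{eq:twisted} is projected to zero when $x\in\sA[1]$. Put $\cI=\ker\Pi$.

Choose a splitting $\sL=\sA\oplus\sB$ of graded modules. It embeds $P$ in $W$ as a subalgebra, since the elements obtained are $R$-multilinear and Poisson commute with $R$. We have $W=P\oplus\cI$.

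\begin{lemma}\label{lem:data}
We have $\{P,P\}=0$ and $\{\cI,\cI\}\subset\cI$.
\end{lemma}

\begin{proof}
Take a $\KK$-basis of $\sL[1]$ adapted to the splitting. In $\wW$, assign \emph{order} $1$ to the coordinates $\xi$ of $\sB$, to the momenta $\pi$ of $\sA$, and to $\cL$. Assign order $0$ to $R$ and to the remaining variables. The bracket lowers the order by one. Elements of $P$ have lifts of order $0$, and elements of $\cI$ have lifts all of whose terms have positive order. Both claims follow.
\end{proof}

The second component of an element of $\fd(\sR)$ lies in $\cI$, because it maps $S(\sA[1])$ into $\sA[1]\oplus\cL$. By Proposition~\ref{prop:voronov}, a charge $\Theta$ therefore defines a degree $k$ derived Poisson structure $Q^\Theta$ on $P$.

\begin{proposition}\label{prop:choices}
The structures defined by any two charges and any two splittings are isomorphic, by an isomorphism whose first Taylor coefficient is the identity on $\gr P$. If the charges are equal, this coefficient is the identity. The resulting isomorphisms on cohomology are canonical and transitive.
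\end{proposition}

\begin{proof}
First fix the splitting, and let $\Theta'=e^{\ad\gamma}\Theta$ with $\gamma\in\cF^2$. The map $q_l^\gamma$ has weight $1-l$ and raises the total filtration by at least $2-l$. Hence the $l$-th Taylor coefficient of $(Q^\gamma)^N$ has weight $1-l$ and raises the total filtration by at least $N-l+1$. So the Taylor coefficients of $e^{tQ^\gamma}$ converge at $t=1$. They satisfy \eqref{eq:morph}, and by Proposition~\ref{prop:voronov} they intertwine $Q^\Theta$ and $Q^{\Theta'}$. The first one is $\exp q_1^\gamma$, which is the identity on $\gr P$.

Next, two splittings differ by an $R$-linear map $\psi:\sB\to\sA$ of degree $0$. View $\psi$ as an element of weight one in $\cI$. The automorphism $1+\psi$ of $\sL$ acts on $W$ as $e^{\pm\ad\psi}$. It commutes with $\Pi$ and carries one embedding of $P$ to the other. Changing the splitting thus amounts to conjugating $\Theta$ by $e^{\mp\ad\psi}$. Since $\psi$ has order $2$, the only nonzero Taylor coefficient of $Q^\psi$ is $q_2^\psi$. So $e^{\mp Q^\psi}$ is an isomorphism whose first Taylor coefficient is the identity. In particular, $q_1^\Theta$ does not depend on the splitting.

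Finally, the assignment $e^{\ad\gamma}\mapsto\exp q_1^\gamma$ respects Baker--Campbell--Hausdorff products. So it remains to check that $\exp q_1^\gamma$ acts trivially on cohomology when $e^{\ad\gamma}$ fixes $\Theta$. By Proposition~\ref{prop:charge}(2), we then have $q_1^\gamma=[q_1^\Theta,q_1^\chi]$. Hence
\[ \exp q_1^\gamma-\id=\Big[q_1^\Theta,\ q_1^\chi\sum_{N\geq0}\frac{(q_1^\gamma)^N}{(N+1)!}\Big], \]
which is zero on cohomology.
\end{proof}

We denote the resulting degree $k$ Poisson algebra of cohomology classes by $\HH_k(\sR)$.

\subsection{Change of resolution}

Let $\sR'\to\sR$ be a cover of resolutions, and let $P'=P_k(\sR')$. Let $P^{\mathrm{rel}}$ be the fibre product of the natural algebra morphisms
\begin{equation}\label{eq:cospan}
P'\longrightarrow\bigoplus_w\Hom_R\big(S_R(\sA'[1]),S_R^w(\sB[k])\big)\longleftarrow P .
\end{equation}
Choose related charges $\Theta'$ and $\Theta$. Choose also splittings that are compatible with the cover. These exist because $\sL'\to\sB'\times_\sB\sL$ is surjective and $\sB'$ is projective.

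\begin{proposition}\label{prop:cover}
The subalgebra $P^{\mathrm{rel}}\subset P'\times P$ is closed under all brackets. Its projections to $P'$ and $P$ are quasi-isomorphisms, and the second is surjective.
\end{proposition}

\begin{proof}
Since the splittings are compatible, the two members of a pair in $P^{\mathrm{rel}}$ are related as elements of $W'$ and $W$. By Lemma~\ref{lem:related}(2), their iterated brackets with $\Theta'$ and $\Theta$ are related. Applying $\Pi'$ and $\Pi$ gives a pair in $P^{\mathrm{rel}}$.

On $\gr P$, only the leading term $\delta$ of $\Theta$ contributes to $q_1^\Theta$. The projection $\Pi$ kills the contributions of the augmentation and of the component $\sB\to\sA$ of the differential. What remains is, up to sign, the differential of $\Hom_R(S^n_R(\sA[1]),S_R^w(\sB[k]))$.

The maps $\sA'\to\sA$ and $\sB'\to\sB$ are surjective quasi-isomorphisms of bounded above complexes of projectives. So, on the associated graded, both arrows in \eqref{eq:cospan} are quasi-isomorphisms and the left one is surjective. Both projections from the fibre product are therefore quasi-isomorphisms on the associated graded, and the second is surjective. The filtrations are complete, so the same holds for the projections themselves.
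\end{proof}

We obtain an isomorphism of Poisson algebras $\HH_k(\sR')\to\HH_k(\sR)$, which sends $[F']$ to $[F]$ for every cocycle $(F',F)\in P^{\mathrm{rel}}$. It does not depend on the related charges. Indeed, two pairs of related charges are conjugate by an element of $\cF^2\fd(\sR',\sR)$, and the maps $\exp q_1^\gamma$ of such an element preserve $P^{\mathrm{rel}}$.

These isomorphisms are compatible with the composition of covers. This is because charges lift along covers by Proposition~\ref{prop:charge}(3), and cocycles lift by Proposition~\ref{prop:cover}.

\subsection{The regular case and the proof of Theorem~\ref{thm:A}}\label{sec:regular}

Suppose that $\phi$ is injective and that $\cA$ and $\cL/\cA$ are projective. Take $\sA=\cA$ and $\sL=\cL$. For degree reasons, $\cF^2\fd(\sR)$ vanishes in degree $0$, so the charge is unique. Its component $y$ is the identity of $\cL$, and the equation $[\Theta,\Theta]=0$ forces its component $Y$ to be the Lie bracket, up to sign. The three terms of \eqref{eq:bracket} for $\Pi\{\Theta,F\}$ are the anchor term, the insertion of the bracket of $\cA$ into $F$, and the Bott action on the values of $F$. They add up to the Chevalley--Eilenberg differential.

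Now let $(L,A)$ be a Lie pair with a splitting, and let $k=1$. The anchor induces a Poisson morphism $W\to W(\sL[1],\XX(M))$ that is the identity on $P$ and commutes with $\Pi$. So we may compute derived brackets in the target.

Choose coordinates $x^\nu$ on $M$ and a frame $(e_I)=(e_\alpha,e_i)$ of $L=A\oplus B$. By \eqref{eq:twisted}, a Hamiltonian is a local operator determined by its values on the frame. These values identify it with a polynomial function on $T^\vee L[1]$, in the variables
\[ x^\nu,\ p_\nu\ \ (\text{degree }0),\qquad(\xi^I)=(\theta^\alpha,\eta^i)\ \ (\text{degree }1),\qquad(\pi_I)=(a_\alpha,b_i)\ \ (\text{degree }-1). \]
Computing \eqref{eq:bracket} on lifts that involve only the $\pi_I$ gives the canonical bracket, with $\{p_\nu,x^\sigma\}=\delta_\nu^\sigma$ and $\{\pi_I,\xi^J\}=\delta_I^J$. The algebra $P$ consists of the functions of $x$, $\theta$ and $b$. The charge becomes
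\begin{equation}\label{eq:H}
H=\rho_I^\nu\,\xi^Ip_\nu-\tfrac12c_{IJ}^K\,\xi^I\xi^J\pi_K,
\end{equation}
where $\rho_I^\nu$ and $c_{IJ}^K$ are the structure functions of $L$, and $c_{\alpha\beta}^l=0$.

From $\{H,\pi_J\}=\rho_J^\nu p_\nu+c_{IJ}^K\xi^I\pi_K$, one finds that the nonzero higher brackets of generators are
\[ q_2(b_i,b_j)=c_{ij}^lb_l,\quad q_2(b_j,f)=\rho_j^\nu\partial_\nu f,\quad q_2(b_j,\theta^\gamma)=c_{\alpha j}^\gamma\theta^\alpha,\quad q_3(b_i,b_j,\theta^\gamma)=c_{ij}^\gamma . \]
These are the relations that define the standard structure in \cite[Proposition~4.3]{BCSX}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) Take $Q^\Theta$ for a charge $\Theta$. Its $l$-th bracket has weight $1-l$ because $\Theta$ has weight one and the Poisson bracket has weight $-1$. The unary bracket was described in the proof of Proposition~\ref{prop:cover}. If $\sL$ lies in degrees $\geq-n$, then $\Theta$ has at most $n+2$ arguments for degree reasons. Its terms then have order at most $n+3$, and so $q_l^\Theta=0$ for $l>n+3$.

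(2) The first claim is Proposition~\ref{prop:choices}. Let $\phi$ be injective, and let $\sA$ and $\sB$ be projective resolutions of $\cA$ and $\cL/\cA$. The horseshoe lemma extends them to a resolution of $\phi$. Suppose that $\sL_1$ and $\sL_2$ are two such extensions. The map $\sL_2\to\cL\times_{\cL/\cA}\sB$ is surjective, with acyclic kernel $\ker(\sA\to\cA)$. So $\sL_1\to\cL\times_{\cL/\cA}\sB$ lifts to a chain map $\sL_1\to\sL_2$ that is the identity on $\sA$. This lift is the identity on $\sB$ as well, so it is an isomorphism of resolutions.

(3) Given $\sR_1$ and $\sR_2$, cover $\sR_1\times_\phi\sR_2$ by a resolution. Propositions~\ref{prop:choices} and~\ref{prop:cover} give a zigzag of quasi-isomorphisms, and hence an isomorphism $\HH_k(\sR_1)\to\HH_k(\sR_2)$. Any two such covers are covered by a resolution of their fibre product over $\sR_1\times_\phi\sR_2$, so the isomorphism does not depend on the cover. Covering $\sR_1\times_\phi\sR_2\times_\phi\sR_3$ shows that these isomorphisms are transitive.

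(4) This follows from the preceding computation and Proposition~\ref{prop:choices}, since the charge is unique.
\end{proof}

\section{Rigidity of the derived Poisson algebra of a Lie pair}\label{sec:rigid}

\subsection{Hamiltonians and isomorphisms}

We keep the notation of Section~\ref{sec:regular}, with $k=1$ and $P=P(L,A)$. The \emph{order} of a Hamiltonian is its degree in $(p,a,\eta)$, and its \emph{weight} is its degree in $(p,a,b)$. Neither depends on the chart or on the adapted frame, and the bracket lowers each by one. Let $\cH$ be the completion of the algebra of Hamiltonians with respect to the order.

\begin{lemma}\label{lem:dictionary}
Degree $(+1)$ derived Poisson structures on $P$ correspond bijectively to elements $H'\in\cH$ of degree $1$ and order $\geq1$ with $\{H',H'\}=0$. Two of them are isomorphic with first Taylor coefficient the identity if and only if they are conjugate by $e^{\ad\Phi}$ for some $\Phi\in\cH$ of degree $0$ and order $\geq2$.
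\end{lemma}

\begin{proof}
The variables $(p,a,\eta)$ are the momenta conjugate to the generators $(x,\theta,b)$ of $P$. So $Y\mapsto q_l^Y$ is a bijection from Hamiltonians of order $l$ to symmetric $l$-derivations of $P$. With Proposition~\ref{prop:voronov}, this proves the first claim (compare \cite[Section~3.1]{BCSX}). It also shows that each $e^{Q^\Phi}$ is an isomorphism of the required kind.

Conversely, let $\varphi$ be an isomorphism with $\varphi_1=\id$ and $\varphi_2=\dots=\varphi_{l-1}=0$. By \eqref{eq:morph}, $\varphi_l$ is a multiderivation. It can thus be removed by composing with $e^{Q^\Phi}$ for some $\Phi$ of order $l$. Iterating, and using the Baker--Campbell--Hausdorff formula, we write $\varphi$ as a single exponential.
\end{proof}

The components of \eqref{eq:H} of order $1$, $2$ and $3$ are
\begin{align*}
H_1&=\rho_\alpha^\nu\theta^\alpha p_\nu-\tfrac12c_{\alpha\beta}^\gamma\theta^\alpha\theta^\beta a_\gamma-c_{\alpha j}^l\theta^\alpha\eta^jb_l,\\
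H_2&=\rho_i^\nu\eta^ip_\nu-c_{\alpha j}^\gamma\theta^\alpha\eta^ja_\gamma-\tfrac12c_{ij}^l\eta^i\eta^jb_l,\\
H_3&=-\tfrac12c_{ij}^\gamma\eta^i\eta^ja_\gamma .
\end{align*}
The Hamiltonians
\begin{equation}\label{eq:uv}
u=\theta^\alpha a_\alpha,\qquad v=\eta^ib_i
\end{equation}
are globally defined, have degree $0$ and order $1$, and Poisson commute. They satisfy $u^{r+1}=v^{s+1}=0$.

The eigenvalues of $(\ad u,\ad v)$ define a bigrading, in which $H_1$, $H_2$ and $H_3$ have bidegrees $(1,0)$, $(0,1)$ and $(-1,2)$. Put
\[ D_1=\partial_u,\qquad D_2=\partial_v,\qquad D_3=2\partial_v-\partial_u . \]
For a power series $f(u,v)$ we have $\{f,H_j\}=(D_jf)H_j$. Therefore, for power series $f$, $g$ and $\Phi$,
\begin{gather}
e^{\ad\Phi}(fH_j)=e^{D_j\Phi}fH_j\qquad(\Phi\text{ of order}\geq2),\label{eq:gauge}\\
\{fH_i,gH_j\}=fg\{H_i,H_j\}+(g\,D_jf-f\,D_ig)H_iH_j.\label{eq:fg}
\end{gather}

\begin{lemma}\label{lem:family}
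For every power series $h(v)$, the Hamiltonian $H^h=H_1+hH_2+h^2H_3$ satisfies $\{H^h,H^h\}=0$.
\end{lemma}

\begin{proof}
Split $\{H,H\}=0$ by bidegree. This gives $2\{H_1,H_3\}+\{H_2,H_2\}=0$, and $\{H_i,H_j\}=0$ whenever $i+j\neq4$. So the terms $fg\{H_i,H_j\}$ from \eqref{eq:fg} cancel in $\{H^h,H^h\}$. The other terms vanish as well. For $i=j$ we have $H_i^2=0$, since $H_i$ is odd. For $i=1$ we have $D_1h=0$ and $D_j1=0$. For $(i,j)=(2,3)$ the coefficient is $h^2\cdot2h'-h\cdot2hh'=0$.
\end{proof}

\subsection{Natural structures}

A \emph{datum of type $(m,r,s)$} is a Lie pair with $\dim M=m$, $\rk A=r$ and $\rk B=s$, together with a splitting and a torsion-free $L$-connection $\nabla$ on $B$ extending the Bott connection. In a chart and an adapted frame, write $\nabla_{e_i}e_j=(\Gamma_{ij}^l+\frac12c_{ij}^l)e_l$. The symbols $\Gamma_{ij}^l$ are symmetric in $i,j$ and otherwise arbitrary. The datum is described by the family of functions
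\[ \mu=(\rho_I^\nu,\ c_{IJ}^K,\ \Gamma_{ij}^l). \]
Let $\mathcal V$ be the vector space of all such families, with the stated symmetries and with $c_{\alpha\beta}^l=0$, but with the Lie algebroid identities not imposed.

\begin{definition}\label{def:natural}
A \emph{natural structure} of type $(m,r,s)$ assigns to each datum a degree $(+1)$ derived Poisson structure on $P$ with unary bracket $\dAB$, subject to the following condition. In every chart and adapted frame, each coefficient of its Hamiltonian is a smooth function of a finite jet of $\mu\in\mathcal V$, and this function is the same for all data, charts and frames. Natural isomorphisms are defined likewise.
\end{definition}

\begin{proposition}\label{prop:natural}
If $m\geq1$, the Hamiltonian of a natural structure is $f_1H_1+f_2H_2+f_3H_3$ for some polynomials $f_j\in\KK[u,v]$ that do not depend on the datum.
\end{proposition}

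\begin{proof}
Let $\Xi(\mu)$ be the local expression of the Hamiltonian.

\emph{Step 1: linearity.} Multiplying the frame by $\tau\in\KK^\times$ replaces $(\mu,\xi,\pi)$ by $(\tau\mu,\tau^{-1}\xi,\tau\pi)$. Since $\Xi$ has degree $1$, we get $\Xi(\tau\mu)=\tau\,\Xi(\mu)$ for every datum $\mu$. Letting $\tau\to0$ shows that $\Xi$ agrees on data with its derivative at $\mu=0$. We replace $\Xi$ by this derivative. Each of its coefficients is a linear differential operator with constant coefficients.

A family $\mu$ with a single nonzero function, up to the symmetries, satisfies the Lie algebroid identities. So the data span $\mathcal V$. It follows that $\Xi$ is $\KK$-linear on $\mathcal V$, and equivariant under constant linear changes of chart and frame.

\emph{Step 2: the order of the operator.} Apply equivariance to the dilations $x\mapsto\tau x$. In a term of $\Xi$ involving $\rho$, the number of derivatives plus the number of factors $p$ must be one. In a term involving $c$ or $\Gamma$, it must be zero. So the value of $\Xi(\mu)$ at a point depends only on $\rho$, $\partial\rho$, $c$ and $\Gamma$ at that point.

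\emph{Step 3: constant data.} We use the first fundamental theorem of invariant theory for $GL_m\times GL_r\times GL_s$: invariants are spanned by complete contractions \cite[Section~24]{KMS}. Suppose first that $\rho$ is constant and $c=\Gamma=0$. The indices of $\rho$ must be contracted with $p$ and with $\theta$ or $\eta$, and the other variables pair off into powers of $u$ and $v$. Hence
\[ \Xi=f_1\,\rho_\alpha^\nu\theta^\alpha p_\nu+f_2\,\rho_i^\nu\eta^ip_\nu . \]
Likewise, if the only nonzero functions are constants $c_{ij}^\gamma$, then $\Xi=f_3H_3$.

Put $\Xi'=\Xi-\sum_jf_jH_j$. This operator has the properties of Steps~1 and~2, and it assigns to each datum a Hamiltonian that is independent of the chart and frame. It does not involve the values $\rho_I^\nu$ or $c_{ij}^\gamma$. We show that it involves nothing else.

\emph{Step 4: changes of chart and frame.} Let $\mu_I$ be the datum with $\rho(e_I)=\partial_1$ and all other functions zero. It exists because $m\geq1$. Since $\Xi'(\mu_I)=0$, the operator $\Xi'$ also vanishes on the expression of $\mu_I$ in any other chart and frame. We evaluate three such expressions at the origin.

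First replace one coordinate $x^\nu$ by $x^\nu+x^1x^\sigma$. The only change is that $\partial_\sigma\rho_I^\nu$ becomes nonzero. So $\Xi'$ does not involve $\partial\rho$.

Next take $e_I=e_i$ in $B$, and replace $e_i$ by $e_i+x^1e_l$ with $e_l$ in $B$. Then $c$ remains zero at the origin, and the only nonzero symbol there is $\Gamma_{ii}^l=1$. The $GL_s$-orbits of these symbols span $S^2B^\vee\otimes B$. So $\Xi'$ does not involve $\Gamma$.

Finally, take $J\neq I$ and replace $e_J$ by $e_J+x^1e_K$, where $e_J$ and $e_K$ lie in the same summand of $A\oplus B$. The only nonzero structure functions of the bracket at the origin are $c_{IJ}^K=-c_{JI}^K=1$. So $\Xi'$ does not involve these. This accounts for all the $c_{IJ}^K$ except $c_{ij}^\gamma$, which was treated in Step~3, and $c_{\alpha\beta}^l$, which is zero. Hence $\Xi'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
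By Lemma~\ref{lem:family}, the Hamiltonians \eqref{eq:list} are natural structures. Let $H'=\sum_jf_jH_j$ be an arbitrary natural structure. Its unary bracket is $\dAB$, so $f_1(0,0)=1$ if $r\geq1$. If $r=0$, then $H_1=0$ and we set $f_1=1$.

\emph{The coefficient $f_1$.} Choose $\Phi(u,v)$ with $\partial_u\Phi=-\log f_1$ and $\Phi(0,v)=0$. It has order $\geq2$. By \eqref{eq:gauge}, conjugating by $e^{\ad\Phi}$ reduces us to the case $f_1=1$.

\emph{The coefficient $f_2$.} We claim that $f_2H_2=h(v)H_2$ for a polynomial $h$. This is clear if $r=0$ or $s=0$. Otherwise, by \eqref{eq:fg}, the component of bidegree $(1,1)$ of $\{H',H'\}=0$ reads
\[ (\partial_uf_2)H_1H_2=0 . \]
Evaluate this on the datum with $c=0$ in which the first frame elements of $A$ and of $B$ both have anchor $\partial_1$, and the others have anchor zero. There $H_1H_2=\theta^1\eta^1p_1^2$. The elements $u^iv^j\theta^1\eta^1$ with $i<r$ and $j<s$ are linearly independent, so $\partial_uf_2\in(u^r,v^s)$. Hence $f_2\equiv f_2(0,v)$ modulo $(u^{r+1},v^s)$. This ideal annihilates $H_2$ for every datum, because each term of $H_2$ contains some $\eta^i$. The claim follows.

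\emph{The coefficient $f_3$.} We now have $H'=H^h+gH_3$ with $g=f_3-h^2$, and we claim that $gH_3=0$. We may assume $r\geq1$ and $s\geq2$, since otherwise $H_3=0$. Comparing the components of bidegree $(0,2)$ of $\{H',H'\}=0$ and $\{H^h,H^h\}=0$ gives
\[ \{H_1,gH_3\}=0 . \]
Evaluate this on the action Lie algebroid of $\mathfrak{sl}_2$ on $\RR^m$, enlarged by abelian summands with zero anchor to reach the given ranks. Let the first frame element of $A$ act by $2x^1\partial_1$, and the first two of $B$ by $\partial_1$ and $(x^1)^2\partial_1$. Then $H_3=-\eta^1\eta^2a_1$, and $H_1$ is $2x^1\theta^1p_1$ plus terms independent of $x$ and $p$. The coefficient of $p_1$ in our equation gives $\partial_{a_1}(g\,\eta^1\eta^2a_1)=0$. An element divisible by the odd variable $a_1$ and annihilated by $\partial_{a_1}$ is zero, so $g\,\eta^1\eta^2a_1=0$. Permuting the indices gives $g\,\eta^i\eta^ja_\gamma=0$ for all $i$, $j$ and $\gamma$. Hence $gH_3=0$ for every datum.

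\emph{The normal form.} We have reached $H'=H^h$. If $v^s$ divides $h$, then $H^h=H_1$. Otherwise write $h=tv^ne^{\omega(v)}$ with $t\neq0$, $n<s$ and $\omega(0)=0$. Conjugate by $e^{\ad\Phi}$, where $\Phi(v)$ satisfies $\Phi'=-\omega$ and $\Phi(0)=0$. By \eqref{eq:gauge}, this replaces $h$ by $tv^n$. All the conjugations we used are natural, and their first Taylor coefficients are the identity.

\emph{The normal forms are distinct.} For $s=0$ there is only one. For $s\geq1$, consider the datum in which the first frame element of $B$ has anchor $\partial_1$ and all other functions vanish. The Hamiltonians \eqref{eq:list} become $0$ and $tv^n\eta^1p_1$, and the latter is nonzero of order $n+2$. The arity of the first nonzero bracket is invariant under all isomorphisms. That bracket itself is invariant under those with first Taylor coefficient the identity. So $n$ and $t$ are determined, and the standard Gerstenhaber bracket on cohomology occurs only for $n=0$ and $t=1$.

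Finally, the automorphism of $P$ that rescales $B$ by a constant fixes $v$ and rescales $H_l$ by the $(l-1)$-th power of a constant. It can therefore be used to make $t=1$, and $s+1$ classes remain.
\end{proof}

For $n\geq1$, the structures \eqref{eq:list} have higher brackets only in arities $n+2$ and $2n+3$.

\begin{remark}\label{rem:point}
The hypothesis $m\geq1$ is necessary. Take $m=r=0$, so that $L=\fg$ is a Lie algebra, and let $\chi=\tr\circ\ad$. The formula $[y,z]'=\chi(y)z-\chi(z)y$ defines a Lie bracket, and hence a natural structure on $\Lambda^\bullet\fg$. Let $\fg$ be the product of the nonabelian two-dimensional Lie algebra with $\KK$. Then $[\fg,\fg]'$ has dimension $2$, while $[\fg,\fg]$ has dimension $1$. As the unary brackets vanish, this structure is isomorphic to none of \eqref{eq:list}.
\end{remark}

\subsection{Recovering the Lie pair}

\begin{lemma}\label{lem:weightone}
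Let $H'$ be a derived Poisson structure on $P$. Suppose that it is isomorphic to the standard structure $H$ by an isomorphism $\varphi$ such that $\varphi_1-\id$ strictly raises the weight. Then the weight one component of $H'$ is the Hamiltonian of $(L,A)$ for some splitting.
\end{lemma}

\begin{proof}
The weights in $P$ are at most $s$, so $\log\varphi_1$ is a well-defined derivation. It raises the weight, so it is given by a Hamiltonian $\Psi$ of order $1$ and weight $\geq2$. Transporting a structure along $\varphi_1$ amounts to applying $e^{\pm\ad\Psi}$. By Lemma~\ref{lem:dictionary},
\[ H'=e^{\ad\Phi}e^{\pm\ad\Psi}H \]
for some $\Phi$ of degree $0$ and order $\geq2$.

A Hamiltonian of degree $0$ and weight $0$ is a function of $x$, so $\Phi$ has no component of weight $0$. A Hamiltonian of degree $0$ and weight $1$ is a combination of the $p_\nu$ and the $\xi^I\pi_J$. Among these, only the $\eta^ia_\alpha$ have order $\geq2$. So the weight one component of $\Phi$ is a bundle map $\psi:B\to A$.

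Since $H$ has weight one and the bracket has weight $-1$, the weight one component of $H'$ is $e^{\ad\psi}H$. As in the proof of Proposition~\ref{prop:choices}, this is the Hamiltonian for the splitting changed by $\pm\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Isomorphic Lie pairs have isomorphic algebras by Proposition~\ref{prop:choices}. Conversely, let $\varphi:P(L,A)\to P(L',A')$ be an isomorphism. The ideal generated by the elements of negative degree is the ideal of elements of positive weight. So $\varphi_1$ preserves the filtration by the powers of this ideal, and it induces an isomorphism of the associated bigraded algebras.

In bidegree $(0,0)$, this is an isomorphism of algebras of smooth functions, so it comes from a diffeomorphism of the bases. In bidegrees $(1,0)$ and $(0,1)$, it gives vector bundle isomorphisms $A\cong A'$ and $B\cong B'$ over this diffeomorphism. After these identifications, $\varphi_1-\id$ strictly raises the weight. The Hamiltonian of $(L',A')$ has weight one, so by Lemma~\ref{lem:weightone} it is the Hamiltonian of $(L,A)$ for some splitting. By \eqref{eq:H}, the two Lie pairs have the same structure functions.

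(2) The component $H_3$ vanishes exactly when the image of the splitting is a Lie subalgebroid. This proves the ``if'' direction. Conversely, suppose that $P(L,A)$ is isomorphic to an algebra with no brackets of arity $\geq3$. Transport that structure to $P$ along the first Taylor coefficient. We obtain a Hamiltonian $H'$ with no terms of order $\geq3$, isomorphic to $H$ with first Taylor coefficient the identity. Its weight one component has no terms of order $3$ either. By Lemma~\ref{lem:weightone}, $H_3$ vanishes for some splitting.
\end{proof}

\subsection{Examples}

\subsubsection{Singular foliations}\label{ex:sing}
Theorem~\ref{thm:A} applies to every involutive submodule $\cA\subset\XX(M)$. This includes the foliations that have no resolution by vector bundles of finite rank; see \cite{LGLS} for such an example. The following computation shows that resolving $\cL/\cA$ is necessary even when $\cA$ is free.

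Let $M=\RR$, $\cL=\XX(\RR)$ and $\cA=R\,x^2\partial_x$. Let $\theta$ be dual to the generator of $\cA$. The differential on $R[\theta]$ is $f\mapsto x^2f'\theta$, so $\theta$ is not exact. The vector field $x\partial_x$ normalizes $\cA$, and its Lie derivative sends $\theta$ to $-\theta$.

The module $\cL/\cA\cong R/x^2R$ is cyclic, so the unresolved algebra is
\[ R[\theta]\otimes_R\Lambda_R^\bullet(\cL/\cA)=R[\theta]\oplus\mathfrak t,\qquad\mathfrak t=R[\theta]\otimes_R(\cL/\cA)[1]. \]
The ideal $\mathfrak t$ is killed by $x^2$ and lies in degrees $-1$ and $0$. Every derivation $D$ preserves it. Indeed, for $y\in\mathfrak t$ we have $x^2Dy=-D(x^2)y\in\mathfrak t$, and multiplication by $x^2$ is injective on $R[\theta]$. Hence every biderivation of degree $(+1)$ sends $(x\partial_x,\theta)$ to an element of $\mathfrak t$ of degree $1$, that is, to zero. No derived Poisson structure on the unresolved algebra can induce the Lie derivative on cohomology.

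Now take $\sA=Re$ and $\sL=Re\oplus R\partial\oplus Re'$. Here $e$ and $\partial$ have degree $0$ and map to $x^2\partial_x$ and $\partial_x$, while $e'$ has degree $-1$ and $de'=x^2\partial-e$. Denote the corresponding coordinates on $\sL[1]$ by $\theta,\eta,\zeta$ and their momenta by $a,b,z$. For $k=1$, a charge is
\[ \Theta=(x^2\theta+\eta)p+2x\,\theta\eta b+\zeta(x^2b-a). \]
On $P_1(\sR)=R[\theta,b,z]$ we find $q_1x=x^2\theta$, $q_1\theta=0$, $q_1b=-2x\theta b$ and $q_1z=-x^2b$. So $Z=xb+\theta z$ is a cocycle lifting $x\partial_x$. The only term of $\{\Theta,Z\}$ that contains $a$ is $-\theta a$, and hence $q_2(Z,\theta)=-\theta$, as expected.

\subsubsection{Regular foliations}
By Theorem~\ref{thm:C}, the standard derived Poisson algebra of a regular foliation determines the foliation up to diffeomorphism. It is isomorphic to a differential Gerstenhaber algebra exactly when the foliation has a complementary foliation.

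For the Hopf fibration $S^3\to S^2$, a complementary foliation would be a flat Ehresmann connection. Since $S^2$ is simply connected, such a connection would trivialize the bundle. So no isomorphism removes the ternary bracket in this case. The analogous statement for Dirac complements is in \cite{ARZ}.

\appendix

\section{A perturbation lemma}

The following is the usual argument of homological perturbation theory; compare \cite{Sta,LGL}.

\begin{lemma}\label{lem:MC}
Let $\fg=\cF^1\supset\cF^2\supset\cdots$ be a graded Lie algebra with a filtration that is complete in each degree and satisfies $[\cF^m,\cF^n]\subset\cF^{m+n-1}$. Let $\delta\in\gr^1\fg$ have degree $1$ and satisfy $[\delta,\delta]=0$. Suppose that $(\gr^n\fg,[\delta,-])$ is acyclic for all $n\geq2$.

Then $\delta$ lifts to an element $\Theta$ of degree $1$ with $[\Theta,\Theta]=0$. Any two such lifts are conjugate by $e^{\ad\gamma}$ with $\gamma\in\cF^2$ of degree $0$. If such an $e^{\ad\gamma}$ fixes $\Theta$, then $\gamma\in[\Theta,\cF^2]$.
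\end{lemma}

\begin{proof}
Let $\Theta$ be a lift of $\delta$ with $[\Theta,\Theta]\in\cF^n$. Any lift satisfies this for $n=2$. Since $[\Theta,[\Theta,\Theta]]=0$, the class of $[\Theta,\Theta]$ in $\gr^n$ is closed. So there is $\chi\in\cF^n$ of degree $1$ with $[\Theta,\Theta]+2[\Theta,\chi]\in\cF^{n+1}$. Then $[\Theta+\chi,\Theta+\chi]\in\cF^{n+1}$. Iterating and passing to the limit gives a square-zero lift.

Let $\Theta$ and $\Theta'$ be square-zero lifts with $\Theta'-\Theta\in\cF^n$, where $n\geq2$. Then $[\Theta,\Theta'-\Theta]\in\cF^{n+1}$. So there is $\gamma\in\cF^n$ of degree $0$ with $\Theta'-\Theta\equiv[\gamma,\Theta]$ modulo $\cF^{n+1}$. Hence $\Theta'\equiv e^{\ad\gamma}\Theta$ modulo $\cF^{n+1}$. We iterate, and the Baker--Campbell--Hausdorff product of the successive elements $\gamma$ converges in $\cF^2$.

Finally, $e^{\ad\gamma}-\id$ is the composite of $\ad\gamma$ with an invertible operator. So $e^{\ad\gamma}\Theta=\Theta$ implies $[\Theta,\gamma]=0$. The complex $(\cF^2,[\Theta,-])$ is acyclic, because it is complete and its graded pieces are acyclic. Hence $\gamma\in[\Theta,\cF^2]$.
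\end{proof}

\end{document}
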